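\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eqdist}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}

\begin{document}

\title{Positivity of the tail constant for fixed points of the two-sided smoothing transform: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a real-valued solution of
$$ R\ \eqdist\ \sum_{k=1}^{N}T_{k}R_{k}+Q $$
with finite moments of all orders below $\beta$, the larger root of $\E\sum_{k}|T_{k}|^{s}=1$. Alsmeyer, Damek and Mentemeier showed by analytic continuation that either the constant $K(\beta)$ in the power tail of $R$ is positive, or the moments of $R$ are finite up to a threshold determined by the weights. We prove a stronger statement under weaker assumptions: $K(\beta)>0$ unless $R$ is almost surely constant. The proof consists of a first passage argument, H\"older's inequality and one elementary estimate comparing a sum with its largest term. It uses no complex analysis, renewal theory or large deviations.
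\end{abstract}

\section{Introduction}

Let $\bT=(Q,T_{1},T_{2},\ldots)$ be a sequence of real random variables with an arbitrary dependence structure. The number $N$ of nonzero weights $T_{k}$ is a.s.\ finite, and these weights are listed first. A random variable $R$ is a fixed point of the two-sided \emph{smoothing transform} associated with $\bT$ if
\begin{equation}\label{eq:SFPE}
R\ \eqdist\ \sum_{k=1}^{N}T_{k}R_{k}+Q,
\end{equation}
where the $R_{k}$ are iid copies of $R$, independent of $\bT$. The homogeneous case $Q=0$ is included.

Suppose that the convex function
$$ m(s)\ :=\ \E\sum_{k=1}^{N}|T_{k}|^{s} $$
equals $1$ at two points $\alpha<\beta$, and that $R$ has finite moments of all orders below $\beta$. Jelenkovi\'c and Olvera-Cravioto \cite{JO12}, extending Goldie's implicit renewal theorem \cite{Goldie}, showed under mild conditions that $t^{\beta}\,\P(|R|>t)\to K(\beta)/m'(\beta)$, where
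\begin{equation}\label{eq:K}
K(s)\ :=\ \int_{0}^{\infty}\Big(\P(|R|>t)-\sum_{k\ge 1}\P(|T_{k}R_{k}|>t)\Big)\,t^{s-1}\,dt.
\end{equation}
This formula does not show whether $K(\beta)$ is positive. For nonnegative weights and $Q=0$, positivity goes back to Guivarc'h \cite{Gui}; see also Liu \cite{Liu}. For real weights, Alsmeyer, Damek and Mentemeier \cite{ADM} proved a dichotomy: either $K(\beta)>0$, or $\E|R|^{s}<\infty$ for all $s$ below a threshold that depends on the weights. Following \cite{BDGHU}, they continue $s\mapsto\E|R|^{s}$ holomorphically and apply Landau's theorem. This requires bounds for $K(s)$ to the right of $\beta$, which are obtained separately in several ranges of the exponent.

Later proofs of positivity cover parts of this setting. Jelenkovi\'c and Olvera-Cravioto \cite{JO15} first treat the maximum recursion, by implicit renewal theory and a randomized minorant (see \cite{BCOP} for an approach to that recursion by a change of measure). They then pass to \eqref{eq:SFPE} by symmetrization. For real weights they need $Q$ to be nondegenerate given the weights, which excludes the homogeneous case. Buraczewski, Damek and Zienkiewicz \cite{BDZ} use sharp large deviation estimates to prove positivity for every nonconstant solution when $N$ is fixed and the weights are iid. Buraczewski and Mentemeier \cite{BM} extend that method to matrix weights which are either iid given $N$, or bounded and fixed in number.

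We show, in the full setting of \cite{ADM}, that
$$ K(\beta)>0\quad\text{if and only if}\quad R\text{ is not a.s.\ constant.} $$
The dichotomy follows at once, since a constant has all moments. The proof works with real exponents $s\le\beta$ only. Let $M$ be the largest absolute value of a product of weights along a path from the root of the branching tree. For nonconstant $R$ and $s\uparrow\beta$ we obtain
$$ \beta K(\beta)\ =\ \lim_{s\uparrow\beta}\,(1-m(s))\,\E|R|^{s},\qquad \E|R|^{s}\ \ge\ c\,\E M^{s},\qquad \E M^{s}\ \ge\ \frac{c}{1-m(s)} $$
with some $c>0$ that does not depend on $s$.

The first relation comes from an identity used in \cite{ADM}. The idea of comparing $R$ with a maximum over the tree is taken from \cite{JO15}, and for $N=1$ from \cite{Goldie}. Our second relation is a tree version of the L\'evy-type first passage argument of Grincevi\v{c}ius \cite{Grin} and Goldie \cite{Goldie}, with the concentration function of $R$ taking the place of symmetry. The third relation is where the branching has to be controlled. We deduce it from an \emph{upper} moment bound for a sum over the tree, by the interpolation device familiar from the lower Khintchine inequality.

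Section \ref{sect:prelim} fixes the assumptions and relates them to those of \cite{ADM}. The results are stated in Section \ref{sect:results} and proved in Section \ref{sect:proof}. Section \ref{sect:bounds} checks that the integral $K(\beta)$ converges, and the Appendix proves the one auxiliary inequality.

\section{Preliminaries}\label{sect:prelim}

\subsubsection*{Notation and assumptions}

We work under three assumptions.
\begin{itemize}
\item[(H1)] There are $0<\alpha<\beta$ such that $m(\beta)=1$ and $m(s)<1$ for $\alpha<s<\beta$.
\item[(H2)] There is $\theta\in(0,1]$ with $\theta<\beta$ and $\E\big(|Q|^{\theta}+\sum_{k}|T_{k}|^{\theta}\big)^{\beta/\theta}<\infty$.
\item[(H3)] $R$ solves \eqref{eq:SFPE}, and $\E|R|^{s}<\infty$ for $0<s<\beta$.
\end{itemize}
Fix once and for all $p\in(\alpha,\beta)$ with $p\ge\theta$ and $p\ge\beta/2$. Since the $\ell^{p}$-norm is at most the $\ell^{\theta}$-norm, (H2) gives
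\begin{equation}\label{eq:p}
b\ :=\ \E\Big(1+\sum_{k}|T_{k}|^{p}\Big)^{\beta/p}\ <\ \infty.
\end{equation}
For $t>0$ put
$$ h_{\pm}(t)\ :=\ \P(\pm R>t)-\sum_{k\ge 1}\P(\pm T_{k}R_{k}>t),\qquad h\ :=\ h_{+}+h_{-}. $$
The series are at most $t^{-p}m(p)\,\E|R|^{p}<\infty$, and $K(s)=\int_{0}^{\infty}h(t)\,t^{s-1}dt$.

\subsubsection*{The assumptions of Alsmeyer, Damek and Mentemeier}

Let $s_{0}$ and $s_{1}$ be the endpoints of the interval $\{s\ge 0:m(s)<\infty\}$, and put
\begin{gather*}
s_{\infty}:=\sup\Big\{s:\E\Big(\sum_{k}|T_{k}|\Big)^{s}<\infty\Big\},\qquad
\D_{\epsilon}:=\Big\{s\ge 0:\E\Big(\sum_{k}|T_{k}|^{s}\Big)^{1+\epsilon}<\infty\Big\},\\
\hat{s}_{\infty}:=1\wedge\lim_{\epsilon\downarrow 0}\,\sup\D_{\epsilon}.
\end{gather*}
The conditions used in \cite{ADM} are the following.
\begin{itemize}
\item[(A)] $m(\alpha)=m(\beta)=1$ for some $s_{0}<\alpha<\beta<s_{1}$.
\item[(B)] $\E|Q|^{s}<\infty$ for all $s<s_{1}$.
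\item[(C)] $\beta<s_{\infty}$.
\item[(D)] $[\beta-\delta_{0},\beta]\subset\D_{\epsilon_{0}}$ for some $\delta_{0},\epsilon_{0}>0$.
\item[(D*)] $[\beta-\delta_{0},1]\subset\D_{\epsilon_{0}}$ for some $\delta_{0},\epsilon_{0}>0$.
\item[(NL)] The measure $\P(\log|T_{k}|\in\cdot\,,N\ge k)$ is nonlattice for some $k$.
\end{itemize}
In that paper $R$ is, by definition, the solution that satisfies (H3). It is unique, once its mean is prescribed if $\alpha\ge 1$. We do not need uniqueness. Nor do we need the further assumptions made there, that $\alpha<2$ (and $\alpha\ge1$ if $Q=0$) and that some weight is negative with positive probability.

\begin{Lemma}\label{lem:assumptions}
Assume {\rm(A)}, {\rm(B)} and {\rm(NL)}. Assume also {\rm(C)} if $\beta>1$, and {\rm(D)} or {\rm(D*)} if $\beta\le 1$. Then {\rm(H1)} and {\rm(H2)} hold.
\end{Lemma}

\begin{proof}
By (NL), some $|T_{k}|$ lies outside $\{0,1\}$ with positive probability. So $m$ is strictly convex on $[\alpha,\beta]$, and (A) gives (H1). By (A) and (B), $\E|Q|^{\beta}<\infty$. If $\beta>1$, then (C) gives (H2) with $\theta=1$. If $\beta\le 1$, then (D*) implies (D), and (D) gives (H2) for any $\theta\in[\beta-\delta_{0},\beta)$ with $\theta\ge\beta/(1+\epsilon_{0})$.
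\end{proof}

\subsubsection*{The weighted branching tree}

Let $\V:=\bigcup_{n\ge 0}\N^{n}$ be the tree of finite words over $\N=\{1,2,\ldots\}$, with root $\varnothing$, and let $|v|$ be the length of $v$. Attach to the vertices iid copies $\bT(v)=(Q(v),T_{1}(v),T_{2}(v),\ldots)$ of $\bT$, with $\bT(\varnothing)=\bT$. Define
$$ L(\varnothing):=1,\qquad L(vk):=L(v)\,T_{k}(v),\qquad M:=\sup_{v\in\V}|L(v)|. $$
By independence, $\E\sum_{|v|=n}|L(v)|^{s}=m(s)^{n}$. Hence
\begin{equation}\label{eq:geometric}
\E\sum_{v\in\V}|L(v)|^{s}\ =\ \frac{1}{1-m(s)}\qquad(\alpha<s<\beta).
\end{equation}

\subsubsection*{The implicit renewal theorem on trees}

The next result is \cite[Theorem 3.4 and the remark following it]{JO12} in our notation. It gives $K(\beta)$ its meaning as a tail constant. We use it only in Corollary \ref{cor:tail}.

\begin{theorem}\label{thm:renewal}
Assume {\rm(H1)}, {\rm(H3)}, {\rm(NL)} and $\rho:=\E\sum_{k=1}^{N}|T_{k}|^{\beta}\log|T_{k}|\in(0,\infty)$. If $\int_{0}^{\infty}|h_{\pm}(t)|\,t^{\beta-1}dt<\infty$ for both signs, then $t^{\beta}\,\P(|R|>t)\to K(\beta)/\rho$ as $t\to\infty$.
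\end{theorem}

\section{Main result}\label{sect:results}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. Then the integral $K(\beta)$ converges absolutely, and
\begin{equation}\label{eq:limit}
\beta K(\beta)\ =\ \lim_{s\uparrow\beta}\,(1-m(s))\,\E|R|^{s}.
\end{equation}
If $R$ is a.s.\ constant, then $K(\beta)=0$. Otherwise $K(\beta)>0$ and $\E|R|^{\beta}=\infty$.
\end{theorem}

This contains the main theorem of \cite{ADM} (Theorem 3.1 of the arXiv version).

\begin{Cor}\label{cor:ADM}
Assume {\rm(A)}, {\rm(B)} and {\rm(NL)}, and let $R$ satisfy {\rm(H3)}.
\begin{itemize}
\item[(a)] If $\beta>1$ and {\rm(C)} holds, then $K(\beta)>0$ or $\E|R|^{s}<\infty$ for all $s<s_{\infty}$.
\item[(b)] If $\beta\le 1$ and {\rm(C)}, {\rm(D*)} hold, then $K(\beta)>0$ or $\E|R|^{s}<\infty$ for all $s<s_{\infty}$.
\item[(c)] If $\beta<1$ and {\rm(D)} holds, then $K(\beta)>0$ or $\E|R|^{s}<\infty$ for all $s<\hat{s}_{\infty}$.
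\end{itemize}
\end{Cor}

Indeed, by Lemma \ref{lem:assumptions}, Theorem \ref{thm:main} applies in all three cases. So if $K(\beta)$ is not positive, then $R$ is constant and has moments of every positive order.

\begin{Cor}\label{cor:tail}
In each case of Corollary \ref{cor:ADM}, if $R$ is not a.s.\ constant, then
$$ \lim_{t\to\infty}t^{\beta}\,\P(|R|>t)\ =\ \frac{K(\beta)}{m'(\beta)}\ \in\ (0,\infty). $$
\end{Cor}

A constant $x$ solves \eqref{eq:SFPE} only if $Q+x\sum_{k}T_{k}=x$ a.s. If this fails for every $x\ne 0$, then $K(\beta)>0$ for every solution in (H3) other than $R=0$. In \cite[Proposition 3.2]{ADM} this criterion requires the additional hypothesis that $\E|T_{k}|^{\gamma}=1$ for a suitable $k$ and $\gamma>\beta$.

\section{Proof of the main theorem}\label{sect:proof}

The following inequality, proved in the Appendix, bounds the difference between the $q$th powers of a sum and of its largest term. Its point is that the $V_{k}$ enter only through a moment of order less than $q$.

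\begin{Lemma}\label{lem:summax}
Let $q>1$ and $r:=1\vee(q-1)$. Let $(A_{k})_{k\ge 0}$ be nonnegative random variables, of which a.s.\ only finitely many are nonzero. Let $(V_{k})_{k\ge 0}$ be independent nonnegative random variables, independent of $(A_{k})_{k\ge 0}$, with $(\E V_{k}^{r})^{1/r}\le c<\infty$ for all $k$. Then
$$ \E\Big[\Big(\sum_{k\ge 0}A_{k}V_{k}\Big)^{q}-\max_{k\ge 0}\,(A_{k}V_{k})^{q}\Big]\ \le\ q\,2^{q-1}c^{q}\ \E\Big(\sum_{k\ge 0}A_{k}\Big)^{q}. $$
\end{Lemma}

We apply it twice: in Step 3 below, and in Section \ref{sect:bounds}, where it yields the next statement.

\begin{Prop}\label{prop:integrable}
Under {\rm(H1)--(H3)}, $\int_{0}^{\infty}|h_{\pm}(t)|\,t^{\beta-1}dt<\infty$ for both signs.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $s\in(p,\beta)$.

\medskip
\textsc{Step 1} (the limit \eqref{eq:limit}). Since $\E|R|^{s}$ and $\sum_{k}\E|T_{k}R_{k}|^{s}=m(s)\,\E|R|^{s}$ are finite, the two terms in \eqref{eq:K} can be integrated separately. This gives
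$$ sK(s)\ =\ (1-m(s))\,\E|R|^{s}. $$
For the same reason $|h(t)|\,t^{p-1}$ is integrable, and $|h(t)|\,t^{\beta-1}$ is integrable by Proposition \ref{prop:integrable}. As $t^{s-1}\le t^{p-1}+t^{\beta-1}$, dominated convergence shows that $K(s)\to K(\beta)$ and $m(s)\to 1$ when $s\uparrow\beta$. This proves \eqref{eq:limit}. It also shows that $K(\beta)=0$ whenever $\E|R|^{\beta}<\infty$, in particular when $R$ is constant. It remains to prove that $K(\beta)>0$ if $R$ is not constant.

\medskip
\textsc{Step 2} (comparison of $R$ with $M$). Since $R$ is not constant, there are $x_{0}\in\R$ and $\delta>0$ such that
$$ \eta\ :=\ \P(R<x_{0}-\delta)\wedge\P(R>x_{0}+\delta)\ >\ 0. $$
Considering $x\ge x_{0}$ and $x\le x_{0}$ separately, we see that
\begin{equation}\label{eq:spread}
\P(|R-x|>\delta)\ \ge\ \eta\qquad\text{for all }x\in\R.
\end{equation}

Fix $t>0$ and $n\in\N$, and cut the tree at generation $n$. The vertices with $|v|<n$ keep their $\bT(v)$. To those with $|v|=n$ attach iid copies $R(v)$ of $R$, independent of all $\bT(w)$. Working back to the root, define
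$$ R(v)\ :=\ Q(v)+\sum_{k}T_{k}(v)R(vk)\qquad(|v|<n). $$
By \eqref{eq:SFPE}, every $R(v)$ has the law of $R$. Let $\cG_{v}$ be generated by the variables attached to the vertices of the cut tree other than $v$ and its descendants. Then $R(v)$ is independent of $\cG_{v}$. Unfolding the recursion along the path from $\varnothing$ to $v$ gives
$$ R(\varnothing)\ =\ L(v)R(v)+B(v), $$
where $L(v)$ and $B(v)$ are $\cG_{v}$-measurable.

List the vertices with $|v|\le n$ in a sequence in which each comes before its descendants, for instance by increasing sum of letters. Let $F_{v}$ be the event that $v$ is the first vertex in the list with $|L(v)|>t$. This event is determined by the $\bT(w)$ with $w$ listed strictly before $v$, so $F_{v}\in\cG_{v}$. On $F_{v}$ we have $|L(v)|>t$, and \eqref{eq:spread} gives
$$ \P\big(|R(\varnothing)|>\delta t\,\big|\,\cG_{v}\big)\ \ge\ \P\Big(\Big|R(v)+\frac{B(v)}{L(v)}\Big|>\delta\,\Big|\,\cG_{v}\Big)\ \ge\ \eta. $$
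The events $F_{v}$ are disjoint, with union $\{\sup_{|v|\le n}|L(v)|>t\}$. Summing over $v$ and letting $n\to\infty$, we get $\P(|R|>\delta t)\ge\eta\,\P(M>t)$. Integration against $st^{s-1}dt$ yields
\begin{equation}\label{eq:comparison}
\E|R|^{s}\ \ge\ \eta\,\delta^{s}\,\E M^{s}.
\end{equation}

\medskip
\textsc{Step 3} (a lower bound for $\E M^{s}$). Put $q:=s/p\in(1,2)$ and
$$ Z_{n}\ :=\ \sum_{|v|<n}|L(v)|^{p},\qquad Z\ :=\ \sum_{v\in\V}|L(v)|^{p}. $$
By \eqref{eq:geometric}, $\E Z_{n}\le c:=1/(1-m(p))$, and $c\ge 1$. Splitting the tree at the root gives
$$ Z_{n+1}\ =\ 1+\sum_{k\ge 1}|T_{k}|^{p}\,Z_{n,k}, $$
where the $Z_{n,k}$ are iid copies of $Z_{n}$, independent of $\bT$. Apply Lemma \ref{lem:summax} with $A_{0}=V_{0}=1$, $A_{k}=|T_{k}|^{p}$ and $V_{k}=Z_{n,k}$; here $r=1$. Bounding the maximum of the $q$th powers by their sum and using \eqref{eq:p}, we obtain
$$ \E Z_{n+1}^{q}\ \le\ 1+m(s)\,\E Z_{n}^{q}+4c^{2}b\ =\ \kappa+m(s)\,\E Z_{n}^{q}, $$
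where $\kappa:=1+4c^{2}b$ depends on neither $n$ nor $s$. Since $Z_{0}=0$, induction and monotone convergence give $\E Z^{q}\le\kappa/(1-m(s))$.

Now $\sum_{v}|L(v)|^{s}\le M^{s-p}Z$. By \eqref{eq:geometric} and H\"older's inequality,
$$ \frac{1}{1-m(s)}\ \le\ \E\big[M^{s-p}Z\big]\ \le\ \big(\E M^{s}\big)^{1-p/s}\Big(\frac{\kappa}{1-m(s)}\Big)^{p/s}, $$
that is,
\begin{equation}\label{eq:lower}
(1-m(s))\,\E M^{s}\ \ge\ \kappa^{-p/(s-p)}.
\end{equation}

Combining \eqref{eq:limit}, \eqref{eq:comparison} and \eqref{eq:lower}, we conclude that
\[ \beta K(\beta)\ \ge\ \eta\,\delta^{\beta}\,\kappa^{-p/(\beta-p)}\ >\ 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
By (A) and strict convexity, $\rho=m'(\beta)\in(0,\infty)$. Lemma \ref{lem:assumptions} and Proposition \ref{prop:integrable} supply the remaining hypotheses of Theorem \ref{thm:renewal}, and $K(\beta)>0$ by Theorem \ref{thm:main}.
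\end{proof}

\section{A bound for $K(\beta)$}\label{sect:bounds}

As in \cite{JO12} and \cite{ADM}, we compare the right-hand side of \eqref{eq:SFPE} with its largest term. With Lemma \ref{lem:summax}, one estimate covers all values of $\beta$.

\begin{proof}[Proof of Proposition \ref{prop:integrable}]
Replacing $(R,Q)$ by $(-R,-Q)$ exchanges $h_{+}$ and $h_{-}$, so it suffices to treat $h_{+}$. Put $X_{0}:=Q$, $X_{k}:=T_{k}R_{k}$ for $k\ge 1$, and $S:=\sum_{k\ge 0}X_{k}$, so that $S\eqdist R$. Let $J$ be the first index at which $|X_{k}|$ is maximal, and put
$$ q:=\beta/\theta,\qquad Y_{k}:=|X_{k}|^{\theta},\qquad U:=\sum_{k\ge 0}Y_{k},\qquad \Delta:=U^{q}-Y_{J}^{q}. $$
Apply Lemma \ref{lem:summax} with $A_{0}=|Q|^{\theta}$, $V_{0}=1$, $A_{k}=|T_{k}|^{\theta}$ and $V_{k}=|R_{k}|^{\theta}$. Since $\theta r=\theta\vee(\beta-\theta)<\beta$, assumptions (H2) and (H3) give $\E\Delta<\infty$.

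For $t>0$,
$$ |h_{+}(t)|\ \le\ \E\Big[\big|\1_{\{S>t\}}-\1_{\{X_{J}>t\}}\big|+\sum_{k\ge 0,\,k\ne J}\1_{\{X_{k}>t\}}+\1_{\{Q>t\}}\Big]. $$
Integration against $\beta t^{\beta-1}dt$ gives
$$ \beta\int_{0}^{\infty}|h_{+}(t)|\,t^{\beta-1}dt\ \le\ \E\Big[\big|(S^{+})^{\beta}-(X_{J}^{+})^{\beta}\big|+\sum_{k\ge 0,\,k\ne J}Y_{k}^{q}+|Q|^{\beta}\Big]. $$
The middle term is at most $\Delta$, because $\sum_{k}Y_{k}^{q}\le U^{q}$. For the first term, put $x:=(S^{+})^{\theta}$ and $y:=(X_{J}^{+})^{\theta}$. Since $\theta\le 1$, we have $|x-y|\le|S-X_{J}|^{\theta}\le U-Y_{J}$. Also $x\wedge y\le Y_{J}$. The increments of the convex function $u\mapsto u^{q}$ increase with $u$, so
$$ |x^{q}-y^{q}|\ \le\ \big((x\wedge y)+U-Y_{J}\big)^{q}-(x\wedge y)^{q}\ \le\ U^{q}-Y_{J}^{q}\ =\ \Delta. $$
Thus $\beta\int_{0}^{\infty}|h_{+}(t)|\,t^{\beta-1}dt\le 2\,\E\Delta+\E|Q|^{\beta}<\infty$.
\end{proof}

\section*{Appendix}

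The factorization used below is the usual one from proofs of Rosenthal's inequality for nonnegative summands.

\begin{proof}[Proof of Lemma \ref{lem:summax}]
Put $Y_{k}:=A_{k}V_{k}$, $U:=\sum_{k}Y_{k}$ and $U_{k}:=\sum_{i\ne k}Y_{i}$, and let $Y_{J}$ be a largest term. For $k\ne J$ we have $Y_{k}\le Y_{J}\le U_{k}$, hence $U\le 2U_{k}$. By the mean value theorem,
$$ U^{q}-Y_{J}^{q}\ \le\ q\,U^{q-1}\sum_{k\ne J}Y_{k}\ \le\ q\,2^{q-1}\sum_{k\ge 0}Y_{k}\,U_{k}^{q-1}. $$
Let $\E_{A}$ denote conditional expectation given $(A_{k})_{k\ge 0}$. Conditionally on this sequence, $Y_{k}$ and $U_{k}$ are independent. Since $r\ge 1$ and $r\ge q-1$, the inequalities of Jensen and Minkowski give
$$ \E_{A}Y_{k}\ \le\ cA_{k},\qquad \E_{A}U_{k}^{q-1}\ \le\ \big(\E_{A}U_{k}^{r}\big)^{(q-1)/r}\ \le\ \Big(c\sum_{i\ge 0}A_{i}\Big)^{q-1}. $$
Multiply these two bounds, sum over $k$ and take expectations.
\end{proof}

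\begin{thebibliography}{99}

\bibitem{ADM}
G.~Alsmeyer, E.~Damek and S.~Mentemeier.
Precise tail index of fixed points of the two-sided smoothing transform.
In \emph{Random Matrices and Iterated Random Functions}, Springer, 2013. arXiv:1206.3970.

\bibitem{BCOP}
B.~Basrak, M.~Conroy, M.~Olvera-Cravioto and Z.~Palmowski.
Importance sampling for maxima on trees. arXiv:2004.08966.

\bibitem{BDGHU}
D.~Buraczewski, E.~Damek, Y.~Guivarc'h, A.~Hulanicki and R.~Urban.
Tail-homogeneity of stationary measures for some multidimensional stochastic recursions.
\emph{Probab. Theory Related Fields} 145 (2009), 385--420.

\bibitem{BDZ}
D.~Buraczewski, E.~Damek and J.~Zienkiewicz.
Precise tail asymptotics of fixed points of the smoothing transform with general weights.
\emph{Bernoulli} 21 (2015), 489--504.

\bibitem{BM}
D.~Buraczewski and S.~Mentemeier.
Precise tail asymptotics for attracting fixed points of multivariate smoothing transformations. arXiv:1502.02397.

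\bibitem{Goldie}
C.~M. Goldie.
Implicit renewal theory and tails of solutions of random equations.
\emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{Grin}
A.~K. Grincevi\v{c}ius.
Products of random affine transformations.
\emph{Lithuanian Math. J.} 20 (1980), 279--282.

\bibitem{Gui}
Y.~Guivarc'h.
Sur une extension de la notion de loi semi-stable.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990), 261--285.

\bibitem{JO12}
P.~R. Jelenkovi\'c and M.~Olvera-Cravioto.
Implicit renewal theorem for trees with general weights.
\emph{Stochastic Process. Appl.} 122 (2012), 3209--3238. arXiv:1012.2165.

\bibitem{JO15}
P.~R. Jelenkovi\'c and M.~Olvera-Cravioto.
Maximums on trees.
\emph{Stochastic Process. Appl.} 125 (2015), 217--232. arXiv:1405.6265.

\bibitem{Liu}
Q.~Liu.
On generalized multiplicative cascades.
\emph{Stochastic Process. Appl.} 86 (2000), 263--286.

\end{thebibliography}

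\end{document}
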